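# Global F-regularity of Borel orbit closures beyond large Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brion and Thomsen proved that large Schubert varieties in projective embeddings of a reductive group are globally F-regular. We extend their theorem, in every characteristic, from Schubert varieties to all subvarieties $V\subset G/B$ that have a Schubert coefficient equal to $1$ and for which $-K_V-\rho$ is effective. In characteristic zero we prove that every Borel orbit closure in a projective spherical variety of minimal rank is of globally F-regular type, and we treat two further classes of spherical varieties. Finally, we answer negatively, in every characteristic, the question of Brion and Thomsen on multiplicity-free orbit closures.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$, with opposite Borel subgroups $B,B^-$ and flag variety $\mathcal B=G/B$. We identify weights with divisor classes on $\mathcal B$, so that $\rho$ is the sum of the Schubert divisors and $-K_{\mathcal B}=2\rho$. Varieties are irreducible, and equivariant embeddings are normal.

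Let $H\subset G$ be a subgroup, $V\subset\mathcal B$ a closed $H$-stable subvariety, and $X$ an embedding of $G/H$. Put
$$X(V)=\text{the closure in }X\text{ of }\{gH: g^{-1}B\in V\}.$$
For $H=1$ and $V$ a Schubert variety, this is a large Schubert variety. For $H$ spherical, it is a $B$-orbit closure.

### Known results

* Brion and Thomsen [BT] proved that large Schubert varieties in projective $G\times G$-embeddings of $G$ are globally F-regular, and of globally F-regular type in characteristic $0$. In their introduction they raise the same question for multiplicity-free $B$-orbit closures in spherical varieties.
* He and Thomsen [HT1] extended the theorem to all $B\times B$-orbit closures in projective group embeddings.
* In [HT2] they proved Frobenius splitting and global F-regularity results for certain $H$-stable subvarieties of $\mathcal B$, under dominance conditions on $2\rho_H-\rho$. Their results apply to pairs of minimal rank, but concern subvarieties of $\mathcal B$ rather than embeddings of $G/H$.
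* Multiplicity-free subvarieties of $\mathcal B$, meaning those with all Schubert coefficients $0$ or $1$, are normal and Cohen–Macaulay by Brion [B2, B3], and F-rational by Larson [La]. Larson also gives examples that are not F-pure. They come from hyperplane arrangements rather than spherical subgroups.
* Bao and Song [BS] proved global F-regularity for the closures of double Bruhat cells in projective embeddings of symmetric spaces. This stratification is different from the one by $B$-orbits.

### New results

A normal projective variety $Z$ is *of Fano type* if there is a klt pair $(Z,\Delta)$ with $-(K_Z+\Delta)$ ample. In characteristic $0$ this implies globally F-regular type [SS].

**Definition.** A closed subvariety $V\subset\mathcal B$, with normalization $V^\nu$, is *admissible* if:

* **(A1)** some Schubert class has coefficient $1$ in $[V]$;
* **(A2)** the Weil divisor class $m(-K_{V^\nu}-\rho)$ is effective for some $m\ge1$ invertible in $k$.

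Schubert varieties are admissible, since for them $-K-\rho$ is the class of the boundary (Ramanathan; see [BK]). By adjunction, so is every prime divisor whose class is a sum of distinct fundamental weights. The definition requires no group action on $V$.

**Theorem A.** *Let $V\subset \mathcal B$ be admissible and let $X$ be a projective $G\times G$-equivariant embedding of $G$. Then $V$ and $X(V)$ are globally F-regular if $\operatorname{char}k>0$, and of Fano type if $\operatorname{char}k=0$.*

The *rank* of a $B$-variety is the rank of the lattice of weights of its rational $B$-eigenfunctions. A spherical space $G/H$ has *minimal rank* if its rank is $\operatorname{rk}G-\operatorname{rk}H$. Examples are reductive groups, horospherical spaces, $SL_{2n}/Sp_{2n}$, $SO_{2n}/SO_{2n-1}$, $SO_7/G_2$ and $E_6/F_4$; see [Re].

A spherical space is *wavefront* if its valuation cone is the image of the antidominant chamber [SV]. All symmetric spaces are wavefront. We call $G/H$ *induced wavefront* if $H=KN$, where $Q=LN$ is a parabolic subgroup with unipotent radical $N$, the subgroup $K\subset L$ is reductive, and $L/K$ is wavefront.

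**Theorem B.** *Let $\operatorname{char}k=0$ and let $X$ be a projective embedding of a spherical space $G/H$.*

1. *If $G/H$ has minimal rank, then every $B$-orbit closure in $X$, including those in the boundary, is of globally F-regular type.*
2. *Suppose the stabilizer of the open $B$-orbit is $B$. Then the closure in $X$ of every $B$-orbit of $G/H$ having the same rank as $G/H$ is of Fano type.*
3. *If $G/H$ is induced wavefront and $V$ is admissible and $H$-stable, then $X(V)$ is of globally F-regular type.*

For the space $(G\times G)/\operatorname{diag}G$, part (1) is the characteristic zero form of [HT1], and part (2) gives that of [BT].

**Theorem C.** *Let $G=G_2\times G_2\times G_2$, in any characteristic. There are a smooth connected spherical subgroup $H$ and a multiplicity-free $H$-orbit closure $V\subset \mathcal B$ of codimension $2$ with the following properties, for every projective embedding $X$ of $G/H$.*

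* *In characteristic $p>0$, the variety $X(V)$ is not strongly F-regular, hence not globally F-regular. If $p\not\equiv1\pmod 3$, it is not F-pure.*
* *In characteristic $0$, it is not of globally F-regular type.*

So the question in [BT] has a negative answer. To my knowledge it was open. The example also shows that (A2) cannot be dropped from Theorem A.

Theorem B is a characteristic zero statement. In a fixed positive characteristic, the results of [HT1] on boundary orbits are not superseded here.

### Method

The main tool is Theorem 3.1. It says that the log canonical or F-pure centres of a family of divisors of class $\rho$ on $\mathcal B$ are built from minimal centres, in the way Schubert varieties are built from a point.

Several ingredients are borrowed. Bott–Samelson towers and the use of the Steinberg module are classical in Frobenius splitting [BK]. Induction along $\mathbb P^1$-fibrations is inspired by [B2, B3], and the perturbation of the boundary of a tower follows [AS].

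## 2. Pairs and centres

In characteristic $p$, all $\mathbb Q$-divisors and $\mathbb Q$-linear equivalences have denominators prime to $p$. We choose $q=p^e$ so that $q-1$ clears them.

Let $S$ be smooth and projective, and let $\Theta$ be an effective $\mathbb Q$-divisor on $S$.

* In characteristic $0$, call $(S,\Theta)$ *good* if it is log canonical (lc). Its *centres* are $S$ and its lc centres.
* In characteristic $p$, put $\mathcal M=\mathcal O_S((1-q)(K_S+\Theta))$. Multiplying by the equation of $(q-1)\Theta$ and applying the Frobenius trace $\operatorname{Tr}_S$ gives a map $\psi_\Theta:F^e_*\mathcal M\to\mathcal O_S$. Call the pair *good* if $\psi_\Theta(t)=1$ for some global section $t$. Its *centres* are the closed subvarieties $Z$ with $\psi_\Theta(F^e_*(I_Z\mathcal M))\subset I_Z$. These notions do not depend on $e$.

We say that a projective variety *has (R)* if it is globally F-regular (in characteristic $p$) or of Fano type (in characteristic $0$).

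We use the following standard facts, where $(S,\Theta)$ is a good pair.

**(F1)** There are finitely many centres, and an intersection of centres is a union of centres. Being a centre can be checked at the generic point. The image in $S$ of a divisor of discrepancy $-1$ is a centre. See [Fu, Thm. 9.1] and [S1, S2].

Moreover, if $0\le E\le\Theta$, then $(S,\Theta-E)$ is good and has no centre contained in $\operatorname{Supp}E$. This follows directly from the definitions.

**(F2)** Let $f:S\to X$ be a projective morphism with $f_*\mathcal O_S=\mathcal O_X$, and suppose $-(K_S+\Theta)$ is $f$-ample. If $Z$ is a reduced union of centres, then $R^1f_*I_Z=0$, and hence $f_*\mathcal O_Z=\mathcal O_{f(Z)}$.

In characteristic $0$ this is the Ambro–Fujino vanishing theorem [Fu, Thm. 11.1]. In characteristic $p$, the sheaf $I_Z$ is a direct summand of $F^{ne}_*(I_Z\otimes\mathcal M^{(q^n-1)/(q-1)})$ for all $n$, so Serre vanishing applies.

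**(F3)** Let $Z$ be a minimal centre. In characteristic $0$, it is normal and carries a klt boundary $\Theta_Z$ with $K_Z+\Theta_Z\sim_{\mathbb Q}(K_S+\Theta)|_Z$ [FG, Thm. 4.1]. In characteristic $p$, it is strongly F-regular [S1, S2].

**(F4)** In characteristic $p$, if $-(K_S+\Theta)$ is ample, then every strongly F-regular centre $Z$ is globally F-regular. Indeed, $\psi_\Theta$ splits $Z$ along the ample divisor of $t|_Z$, and [Sm, Thm. 3.10] applies.

**(F5)** Property (R) descends along morphisms $f$ of projective varieties with $f_*\mathcal O=\mathcal O$. In characteristic $0$ it descends to every normal projective image. See [LRT, Lemma 1.2] and [FG, Cor. 5.2].

**Lemma 2.1.** *Let a connected reductive group act on $S$, preserving a reduced divisor $\partial$. Let $M$ be a simple module of sections of a linearized line bundle, with Borel eigenvector $s_+$. Let $m\geq 1$, with $m=q-1$ in characteristic $p$. If $(S,\partial+\frac1m\operatorname{div}s_+)$ is good, then so is $(S,\partial+\frac1m\operatorname{div}s)$ for every nonzero $s\in M$.*

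*Proof.* In characteristic $0$, the $[s]$ giving a non-lc pair form a closed invariant subset of $\mathbb P(M)$. If nonempty, it contains the unique Borel-fixed point $[s_+]$.

In characteristic $p$, let $\sigma$ be the equation of $\partial$. The $s$ such that $\operatorname{Tr}_S(\sigma^{q-1}st)=0$ for all global sections $t$ form a submodule. It does not contain $s_+$, so it is zero. ∎

## 3. Centres in $S\times\mathcal B$

Let $S$ be smooth and projective, and put $\mathcal X=S\times\mathcal B$. We omit pullbacks from the two factors in the notation.

For a simple root $\alpha$, let $\pi_\alpha:\mathcal X\to S\times G/P_\alpha$ be the usual $\mathbb P^1$-bundle. For closed $Z\subset\mathcal X$, put
$$Z\cdot\alpha=\pi_\alpha^{-1}\pi_\alpha(Z).$$

**Theorem 3.1.** *Let $(\mathcal X,\Delta)$ be good, with $-(K_{\mathcal X}+\Delta)\sim_{\mathbb Q}A+\rho$ for an ample $\mathbb Q$-divisor $A$ on $S$. Assume that every centre surjects onto $S$. Then:*

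1. *every centre has the form $Z_0\cdot\alpha_1\cdots\alpha_r$, with $Z_0$ a minimal centre;*
2. *every centre has (R).*

We keep these hypotheses through the proof. Note that $\Delta$ has degree $1$ on the fibres of each $\pi_\alpha$.

**Lemma 3.2.** *Let $Z,Z'$ be unions of centres. Then:*

1. *$\pi_{\alpha*}\mathcal O_Z=\mathcal O_{\pi_\alpha(Z)}$;*
2. *$(Z\cap Z')\cdot\alpha=(Z\cdot\alpha)\cap (Z'\cdot\alpha)$;*
3. *$Z\cdot\alpha$ is a union of centres.*

*Proof.* Part (1) is (F2). Applied to $Z\cup Z'$, it shows that the fibres of $\pi_\alpha|_{Z\cup Z'}$ are connected. A fibre meeting both $Z$ and $Z'$ therefore meets $Z\cap Z'$. This gives (2).

For (3), we may assume that $Z$ is a centre and that $C=\pi_\alpha(Z)$ is not the whole base. Work over a small affine neighbourhood $U$ of the generic point of $C$. Over $U$ the bundle is $U\times\mathbb P^1$, and
$$\Delta=\tfrac1m\operatorname{div}f,\qquad f=\sum_{i=0}^m f_i\,x^iy^{m-i},\qquad f_i\in\mathcal O(U).$$

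*Characteristic $p$.* Take $m=q-1$. Let $\tau$ be the trace of $U$, after trivializing $K_U$. On homogeneous polynomials we have $\psi_\Delta(h)=(\tau\otimes\kappa)(fh)$, where
$$\kappa(x^ay^b)=x^{(a+1)/q-1}y^{(b+1)/q-1}$$
if both exponents are integers, and $\kappa(x^ay^b)=0$ otherwise.

For $c\in I_C$, the section $c\,x^{q-1-i}y^i$ vanishes on $Z$, and $\psi_\Delta$ sends it to $\tau(f_ic)$. Hence $\tau(f_iI_C)\subset I_C$ for all $i$. It follows that $\psi_\Delta$ preserves $I_C[x,y]$, so $C\times\mathbb P^1$ is a centre.

*Characteristic $0$.* Take a log resolution $U'\to U$ on which the ideals $(f_0,\dots,f_m)$ and $I_C$ become $\mathcal O(-F)$ and $\mathcal O(-E)$. Shrink $U$ so that every component of $E$ dominates $C$. The crepant pullback of $\Delta$ to $U'\times\mathbb P^1$ is
$$\Gamma\times\mathbb P^1+D',\qquad\Gamma=\tfrac1mF-K_{U'/U}.$$
Here $D'$ is effective, contains no fibre, and has degree $1$ on each fibre. The coefficients of $\Gamma$ are at most $1$.

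Let $\Sigma$ be the reduced simple normal crossing divisor supporting $\Gamma$ and $E$. An effective $\mathbb Q$-divisor of degree $1$ on $\mathbb P^1$ is lc. By inversion of adjunction [Ka], the pair $(U'\times\mathbb P^1,\Sigma\times\mathbb P^1+D')$ is therefore lc.

Suppose no component of $E$ has coefficient $1$ in $\Gamma$. Then $\Gamma+\varepsilon E\le\Sigma$ for small $\varepsilon>0$. So no divisor of discrepancy $-1$ for $\Delta$ lies over $C$, contradicting that $Z$ is a centre. Hence some component $E_0$ has coefficient $1$. The divisor $E_0\times\mathbb P^1$ shows that $Z\cdot\alpha$ is a centre. ∎

*Proof of Theorem 3.1(1).* For a reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_r}$, put $Z\cdot w=Z\cdot\alpha_1\cdots\alpha_r$. This depends only on $w$, because $P_{\alpha_1}\cdots P_{\alpha_r}=\overline{BwB}$. By Lemma 3.2, this operation preserves unions of centres and commutes with their intersections. Since centres surject onto $S$, we have $Z\cdot w_0=\mathcal X$ for every nonempty union of centres $Z$.

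Let $Z$ be a non-minimal centre, and let $Z^\flat$ be the union of the centres properly contained in $Z$. Choose $w$ of maximal length with $Z^\flat\cdot w\ne Z\cdot w$. Then $w\neq w_0$, so $\ell(s_\alpha w)>\ell(w)$ for some simple root $\alpha$. By maximality,
$$\bigl(Z\cap (Z^\flat\cdot\alpha)\bigr)\cdot w=(Z\cdot w)\cap (Z^\flat\cdot s_\alpha w)=(Z\cdot w)\cap (Z\cdot s_\alpha w)=Z\cdot w.$$
Thus $Z\cap (Z^\flat\cdot\alpha)$ is a union of centres in $Z$ that strictly contains $Z^\flat$. It must equal $Z$.

So $Z\subset Z'\cdot\alpha$ for some centre $Z'\subsetneq Z$. Comparing dimensions gives $Z=Z'\cdot\alpha$, and we conclude by induction on $\dim Z$. ∎

**Towers.** For a subvariety $Z\subset\mathcal X$ and simple roots $\alpha_1,\dots,\alpha_r$, let
$$T=\{(z_0,\dots,z_r)\in Z^\nu\times\mathcal X^r:\ \pi_{\alpha_i}(z_{i-1})=\pi_{\alpha_i}(z_i)\text{ for all }i\},$$
with projections $p_0,\dots,p_r$.

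The map $p_0$ is an iterated $\mathbb P^1$-bundle whose fibres are Bott–Samelson varieties. The divisors $E_i=\{z_{i-1}=z_i\}$ have relative simple normal crossings, and they form a basis of the Picard group of each fibre. Their intersection is a section of $p_0$, which $p_r$ maps onto $Z$. The usual canonical class formula is
$$K_T+\sum_iE_i+p_r^*\rho\ \sim\ p_0^*(K_{Z^\nu}+\rho).\tag{1}$$

It suffices to check (1) for one step. There $E_1\sim p_0^*\omega_\alpha-p_1^*\omega_\alpha+p_1^*\alpha$, the relative canonical class is $-p_1^*\alpha$, and $\rho-\omega_\alpha$ is pulled back from $G/P_\alpha$.

*Proof of Theorem 3.1(2).* In characteristic $p$, minimal centres have (R) by (F3) and (F4). Suppose a centre $Z$ has (R). Then so does $\pi_\alpha(Z)$, by Lemma 3.2(1) and (F5). The $\mathbb P^1$-bundle $Z\cdot\alpha$ over it is then strongly F-regular, so it has (R) by (F4). Now apply part (1).

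In characteristic $0$, write $Z=Z_0\cdot\alpha_1\cdots\alpha_r$. By (F3), Lemma 3.2(1) and induction, $Z$ is normal. Let $\Delta_0$ be the klt boundary on $Z_0$ given by (F3), and let $T$ be the tower over $Z_0$. By (1),
$$-\Bigl(K_T+p_0^*\Delta_0+\sum E_i\Bigr)\sim_{\mathbb Q}p_r^*(A+\rho).$$

On the tower over all of $\mathcal X$, the map $p_r$ is also an iterated $\mathbb P^1$-bundle with sections given by the $E_i$. So some $E=\sum m_iE_i$ with all $m_i>0$ is $p_r$-ample, and it remains so on the closed subvariety $T$.

For small $\varepsilon>0$, the pair $(T,p_0^*\Delta_0+\sum E_i-\varepsilon E)$ is klt with ample anti-log-canonical class. By (F5), $Z=p_r(T)$ is of Fano type. ∎

## 4. Application to $G$-varieties

Every line bundle on a smooth projective $G$-variety is linearized for the simply connected cover of $[G,G]$. We say that an effective $B$-stable $\mathbb Q$-divisor $\Theta$ *has weight $\rho$* if, for this linearization, the canonical section of an integral multiple $m\Theta$ has weight $m\rho$. Divisors that are $G$-stable contribute weight $0$.

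**Proposition 4.1.** *Let $S$ be a smooth projective $G$-variety with open orbit $\Omega$, and let $\Theta$ be $B$-stable of weight $\rho$. Suppose that $(S,\Theta)$ is good, that $-(K_S+\Theta)$ is ample, and that every centre meets $\Omega$. Then every centre has (R).*

*Proof.* On $\mathcal X=S\times\mathcal B\cong G\times^BS$, put $\Delta=G\times^B\Theta$. Its fibre over $gB$ is $g\Theta$. Let $s$ be the canonical section of $m\Theta$. The map $g\mapsto gs$ defines an equation
$$\sum_js_j\otimes\xi_j\in H^0(S,m\Theta)\otimes H^0(\mathcal B,m\rho)$$
of $m\Delta$, where the $\xi_j$ form a basis and $s$ lies in the span of the $s_j$. Therefore
$$-(K_{\mathcal X}+\Delta)\sim_{\mathbb Q}-(K_S+\Theta)+\rho.$$

Over any translate $U$ of the big cell, $(\mathcal X,\Delta)$ is isomorphic to $(S\times U,\Theta\times U)$. In characteristic $0$ it is therefore good.

In characteristic $p$, take $m=q-1$. The Steinberg module $H^0(\mathcal B,(q-1)\rho)$ is simple [J, II.3.18]. The invariant bilinear form $\operatorname{Tr}_{\mathcal B}(\xi\xi')^q$ on it is nonzero, by the standard splitting of $\mathcal B$ [BK, §2.3]. It is therefore nondegenerate. Choose $t$ with $\operatorname{Tr}_S(st)=1$. Some $\operatorname{Tr}_S(s_jt)$ is nonzero, so there is $\xi'$ with
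$$\psi_\Delta(t\otimes\xi')=\sum_j\operatorname{Tr}_S(s_jt)\operatorname{Tr}_{\mathcal B}(\xi_j\xi')\ne0.$$
Thus $(\mathcal X,\Delta)$ is good in this case too.

Its centres are $G$-stable, since there are finitely many. By the local product structure, they are exactly the varieties $G\times^BY$ with $Y$ a centre of $(S,\Theta)$. They surject onto $S$ because each $Y$ meets $\Omega$. By Theorem 3.1, they have (R).

In characteristic $0$, $Y$ is isomorphic to a general fibre of $G\times^BY\to\mathcal B$, so it is of Fano type. In characteristic $p$, $Y\times U$ is strongly F-regular. Hence so is $Y$, and (F4) applies. ∎

Now let $\Omega$ be a spherical homogeneous space for a connected reductive group $G\times G'$, on which $G$ is transitive. Assume one of the following:

* $\operatorname{char}k=0$, and the stabilizer of the open Borel orbit is the Borel subgroup of $G\times G'$;
* $\Omega=G$ and $G'=G$, in any characteristic.

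Every projective embedding $X$ of $\Omega$ is dominated by a smooth projective toroidal embedding $S$ (see [T], and [BK, Prop. 6.2.5]). Put $\partial=S\setminus\Omega$. The *colours* are the Borel-stable prime divisors of $S$ that meet $\Omega$. They contain no orbit of $G\times G'$, so they are base point free.

**Lemma 4.2.** *There is a positive rational combination $\Lambda$ of all the colours such that $-K_S\sim\partial+2\Lambda$, the divisor $\Lambda$ has weight $\rho$, and $(S,\partial+\Lambda)$ is good. Moreover, $\Lambda+\partial'$ is ample for some $0\le\partial'\le\partial$ with the same support as $\partial$.*

*Proof.* For $\Omega=G$, let $\Lambda$ be the sum of the colours. The first assertion is then the canonical class formula and the splitting recalled in [BT, §4.2].

In characteristic $0$, Brion's formula [B1, §4] gives $-K_S\sim\partial+\sum a_DD$, where $D$ runs over the colours and all $a_D>0$. Put $\Lambda=\frac12\sum a_DD$.

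By the local structure of toroidal varieties and our hypothesis, each closed orbit $O$ is a full flag variety of $G\times G'$. It is also a transversal intersection of components of $\partial$. Adjunction gives $\Lambda|_O\sim_{\mathbb Q}-\frac12K_O$. Being Borel-stable, $\Lambda|_O$ is the sum of the Schubert divisors. This gives the weight of $\Lambda$.

The pair $(O,\Lambda|_O)$ is lc, by the Bott–Samelson resolution and (1). By inversion of adjunction, $(S,\partial+\Lambda)$ is lc near every closed orbit. Its non-lc locus is closed and Borel-stable but contains no Borel-fixed point, so it is empty.

Finally, choose an ample effective Borel-stable divisor $\partial''+\sum b_DD$, where $\partial''$ has support $\partial$. For small $\varepsilon>0$, the divisor $\Lambda-\varepsilon\sum b_DD$ is nef. So $\partial'=\varepsilon\partial''$ has the required property. ∎

**Proposition 4.3.** *Let $D\sim_{\mathbb Q}\Lambda$ be effective, $B$-stable and of weight $\rho$, and suppose $(S,\partial+D)$ is good. If $Y$ is a centre of this pair meeting $\Omega$, then the image of $Y$ in $X$ has (R).*

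*Proof.* Put $\Theta=\partial-\partial'+D$. By (F1), the pair $(S,\Theta)$ is good, all its centres meet $\Omega$, and $Y$ is one of them. Also $-(K_S+\Theta)\sim_{\mathbb Q}\Lambda+\partial'$ is ample. By Proposition 4.1, $Y$ has (R). Now apply (F2) and (F5) to $S\to X$. ∎

## 5. Proof of Theorem A

We use towers with $S$ a point. Write $[V]=\sum c_w[\overline{BwB}/B]$, and consider a tower $T$ over $V$ of length $r=\operatorname{codim}V$. The class $p_{r*}[T]$ is obtained from $[V]$ by the divided difference operators $\pi_{\alpha_i}^*\pi_{\alpha_i*}$. Hence
$$\deg(p_r:T\to\mathcal B)=\begin{cases}c_w&\text{if }(\alpha_i)\text{ is a reduced word for }w^{-1}w_0,\\0&\text{if }(\alpha_i)\text{ is not reduced.}\end{cases}\tag{2}$$

**Lemma 5.1.** *Let $V$ be admissible. There is an effective $\Delta\sim_{\mathbb Q}\rho$ on $\mathcal B$ such that either $V=\mathcal B$, or $V$ is the image of a divisor of discrepancy $-1$ for $(\mathcal B,\Delta)$. If a connected unipotent subgroup $N\subset G$ stabilizes $V$, then $\Delta$ can be chosen $N$-stable.*

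*Proof.* By (A2), there is $\Delta_V\ge0$ with $K_{V^\nu}+\Delta_V+\rho\sim_{\mathbb Q}0$. Choosing an $N$-fixed section makes it $N$-stable. By (A1) and (2), there is a tower with $p_r$ birational. Put
$$\Delta_T=p_0^*\Delta_V+\sum E_i,\qquad\Delta=p_{r*}\Delta_T.$$

By (1), a multiple of $K_T+\Delta_T+p_r^*\rho$ is the divisor of a rational function. The same multiple of $K_{\mathcal B}+\Delta+\rho$ is the divisor of that function on $\mathcal B$. Thus $\Delta\sim_{\mathbb Q}\rho$ and $K_T+\Delta_T=p_r^*(K_{\mathcal B}+\Delta)$.

At the generic point of $\bigcap E_i$, the variety $T$ is smooth and $\Delta_T=\sum E_i$. If $r>0$, blowing up $\bigcap E_i$ gives the required divisor. ∎

The pair formed by $\mathcal B$ and the sum of its Schubert divisors is good. By Lemma 2.1, so is $(\mathcal B,\Delta)$. Theorem 3.1, with $S$ a point, now shows that $V$ has (R).

The rest of Theorem A is the case $Q=G$ of the next statement.

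**Theorem 5.2.** *Let $Q=LN\supset B^-$ be a parabolic subgroup with its standard Levi decomposition, with $Q=G$ if $\operatorname{char}k>0$. Let $X$ be a projective $G\times L$-equivariant embedding of $G/N$. If $V$ is admissible and $N$-stable, then $X(V)$ has (R).*

*Proof.* Use the Borel subgroup $B\times(B^-\cap L)$ of $G\times L$. Its open orbit in $\Omega=G/N$ is $BB^-/N$, whose stabilizer is that Borel subgroup. So §4 applies.

The colours correspond, under $g\mapsto g^{-1}B$, to the $B^-$-stable Schubert divisors of $\mathcal B$. Their weights are the fundamental weights, so $\Lambda$ is their sum.

Write the divisor of Lemma 5.1 as $\Delta=\frac1m\operatorname{div}\xi$ with $\xi\in H^0(\mathcal B,m\rho)^N$, taking $m=q-1$ in characteristic $p$. Let $L'$ be the simply connected cover of $[L,L]$. The $L'$-module $H^0(\mathcal B,m\rho)^N$ is simple. It contains the $B^-$-eigenvector $\xi_-$.

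Let $s_+$ be the canonical section of $m\Lambda$ on $S$, and let $M$ be its span under the right action of $L'$. The left and right actions commute. So for $s\in M$, the function $s/s_+$ is left $B$-invariant and comes from a rational function on $\mathcal B$. The map
$$M\to H^0(\mathcal B,m\rho)^N,\qquad s\mapsto(s/s_+)\,\xi_-,$$
is injective and $L'$-equivariant, hence an isomorphism.

Let $s$ correspond to $\xi$, and put $D=\frac1m\operatorname{div}s$. Then $D\sim_{\mathbb Q}\Lambda$ is $B$-stable of weight $\rho$. By Lemmas 4.2 and 2.1, $(S,\partial+D)$ is good.

The divisors $D|_\Omega$ and $\Delta$ have the same pullback under the smooth maps $G/N\leftarrow G\to\mathcal B$. By Lemma 5.1 and (F1), $S(V)$ is a centre of $(S,\partial+D)$. Apply Proposition 4.3. ∎

## 6. Proof of Theorem B

In this section $\operatorname{char}k=0$. We recall the weak order [B2, §1], [Re, §2.1].

The $B$-orbits in $\Omega=G/H$ correspond to the $G$-orbits $O$ in $\Omega\times\mathcal B$, and to the $H$-orbits in $\mathcal B$. A simple root $\alpha$ *raises* $O$ to $O'$ if $O'\ne O$ is the dense orbit in $\pi_\alpha^{-1}\pi_\alpha(O)$. Every non-open orbit is raised by some simple root.

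Raising never decreases the rank. It preserves the rank exactly in *type U*. In that case $\pi_\alpha$ is injective on $O$, and $\pi_\alpha^{-1}\pi_\alpha(O)=O\sqcup O'$.

### Part (2)

Apply §4 with $G'=1$ and $D=\Lambda$. Let $Y^\circ$ be a $B$-orbit of maximal rank. By Proposition 4.3, it suffices to show that its closure is a centre of $(S,\partial+\Lambda)$. Equivalently, the closure of $O_0=G\times^BY^\circ$ should be a centre of $\Delta=G\times^B\Lambda$ on $\Omega\times\mathcal B$. We may assume that $Y^\circ$ is not open.

Choose $\alpha_1,\dots,\alpha_r$ raising $O_0$ successively to $O_1,\dots,O_r$, with $O_r$ open. Every step has type U. Let $T$ be the tower over $O_0$.

A point of $T\setminus\bigcup E_i$ has $z_i\in O_i$ for all $i$, and each $z_i\in O_i$ determines a unique $z_{i-1}\in O_{i-1}$. So $p_r$ maps $T\setminus\bigcup E_i$ bijectively onto $O_r$. In particular, $p_r$ is birational and $T\setminus\bigcup E_i$ is a single $G$-orbit.

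The crepant pullback of $\Delta$ is $G$-stable, so
$$K_T+\sum c_iE_i=p_r^*(K_{\Omega\times\mathcal B}+\Delta)$$
for some rational numbers $c_i$. On a fibre $F$ of $p_0$, the right side has class $-p_r^*\rho$. Comparing with (1) gives $\sum(c_i-1)E_i|_F\sim_{\mathbb Q}0$, so every $c_i=1$.

Blowing up $\bigcap E_i$ now gives a divisor of discrepancy $-1$ with image $O_0$. ∎

### Part (3)

After conjugating $H=KN$, we may assume that $Q=LN$ is as in Theorem 5.2. We will realize a cone over $X(V)$ as a reductive quotient of a variety covered by that theorem.

Parabolic induction preserves weight lattices and valuation cones [T, §20.6]. So the valuation cone of the $G\times L$-space $G/N$ is the antidominant chamber of $L$, and the valuation cone of $G/H$ is that of $L/K$. Restriction of valuations is the natural projection between these cones. It is surjective by the wavefront hypothesis.

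Hence the valuations of the $G$-stable prime divisors $X_i$ of $X$ extend to $G\times L$-invariant $\mathbb Q$-valued valuations $\nu_i$ of $k(G/N)$.

Fix a very ample $G$-linearized line bundle $\mathcal A$ on $X$, and put $R=\bigoplus_{n\ge0}H^0(X,\mathcal A^n)t^n$. For a character $\chi$ of $K$,
$$H^0(G/H,\mathcal A^n)=\{f\in k[G/N]: f(gh)=\chi(h)^nf(g)\text{ for all }h\in K\}.$$
Compare $f$ with the $n$-th power of a fixed section of $\mathcal A$. This shows that the order of the section $f$ along $X_i$ is $\nu_i(f)+na_i$, for a constant $a_i\in\mathbb Q$. Define
$$\widetilde R=\bigoplus_{n\ge0}\{f\in k[G/N]:\nu_i(f)+na_i\ge0\text{ for all }i\}\,t^n.$$
Let $K$ act by right translation, twisted by $\chi^{-n}$ in degree $n$. Since $X$ is normal, $\widetilde R^K=R$.

The ring $\widetilde R$ is normal and stable under $G\times L\times\mathbb G_m$. Its ring of invariants under a maximal unipotent subgroup is the monoid algebra of the lattice points in a rational polyhedral cone. So $\widetilde R$ is finitely generated [Gr, Thm. 16.2].

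Choose a nonzero homogeneous $f_0\in R$ vanishing on all the $X_i$. For every $h\in k[G/N]$, we have $hf_0^j\in\widetilde R$ when $j\gg0$. As $G/N$ is quasi-affine and $R_1\neq0$, the fraction field of $\widetilde R$ is $k(G/N)(t)$.

Thus $\widetilde X=\operatorname{Spec}\widetilde R$ is an affine embedding of $(G\times\mathbb G_m)/N$. It is open in a projective embedding. By Theorem 5.2 for $G\times\mathbb G_m$, the variety $\widetilde X(V)$ is of klt type, that is, klt for some boundary.

This variety is $K$-stable, and $K$ is linearly reductive. Therefore
$$k[\widetilde X(V)]^K=R/I,$$
where $I$ is the homogeneous ideal of $X(V)$.

Reductive quotients of affine varieties of klt type are of klt type [BGLM, Thm. 1]. So $R/I$ is normal and of klt type, and hence of strongly F-regular type [Ta]. Being normal, it is the section ring of $\mathcal A|_{X(V)}$. Thus $X(V)$ is of globally F-regular type. ∎

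### Part (1)

*Reduction to the open orbit.* Orbits in toroidal embeddings of $G/H$ have minimal rank [Re, Lemma 2.1], and every $G$-orbit in $X$ is an equivariant image of such an orbit.

Minimal rank passes to equivariant images. Indeed, it is equivalent to the condition that, in a complete toroidal embedding, all fixed points of a maximal torus lie in closed orbits [Re, Prop. 2.4]. A surjection of homogeneous spaces extends to suitable complete toroidal embeddings, and fixed points lift along the extension.

Closures of $G$-orbits in $X$ are normal [T]. For a $B$-orbit closure $Y$, we may therefore replace $X$ by $GY$ and assume that $Y$ meets $G/H$. It remains to verify the hypotheses of part (3).

*The space is induced wavefront.* By [Re, Prop. 3.1], $H=KN$ with $K$ reductive and $L/K$ of minimal rank. By [Re, Thm. A], up to finite covers and central tori, $L/K$ is a product of symmetric spaces and copies of $SO_7/G_2$. The latter space has rank one and its valuation cone is a half-line, so it is wavefront. Hence $L/K$ is wavefront.

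*Every $H$-orbit closure in $\mathcal B$ is admissible.* By [Re, Props. 2.1, 2.2], all raisings have type U, and every orbit closure is obtained by raising from the unique closed orbit $V_0$. The same holds for $H^\circ$, so all these orbit closures are irreducible. Raising to $\mathcal B$ gives a birational tower, so (A1) holds by (2).

The orbit $V_0$ is the flag variety of $K^\circ$. It lies in the closed $Q$-orbit of $\mathcal B$, which is the flag variety of $L$. Thus
$$-K_{V_0}-\rho=2\rho_K-\rho_L|_K.$$
Each simple coroot of $K$ is a sum of at most two simple coroots of $L$ [Re, §4.1]. So this weight is dominant, as was also used in [HT2], and $V_0$ satisfies (A2).

Finally, (A2) passes along type U raisings. By (1), it suffices to push forward $p_0^*\Delta_V+E_1$ along the birational map from the one-step tower to $(V\cdot\alpha)^\nu$. ∎

## 7. Proof of Theorem C

### Construction

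Let $G_0$ be the group of type $G_2$, with Borel subgroup $B_0$ and flag variety $\mathcal B_0$. Let $\alpha$ be the long simple root and $\beta$ the short one, so that $\langle\alpha,\beta^\vee\rangle=-3$. Put $\omega=\omega_\alpha$. Let $Q=LN\supset B_0^-$ be the parabolic subgroup whose Levi factor $L\cong GL_2$ has roots $\pm\alpha$.

Let $v$ be a highest weight vector of the Weyl module of weight $\omega$. Projection onto the weight spaces of weights $\omega$ and $\omega-\alpha$ is a $Q$-equivariant map onto a two-dimensional quotient module $k^2$. Let
$$\Phi(g)\in k^2$$
be the image of $gv$. Its two coordinates are sections of $\omega$ on $\mathcal B_0$.

The action on $k^2$ gives a surjection $Q\to PGL_2$ with smooth connected kernel. In $G=G_0^3$, put
$$H=Q\times_{PGL_2}Q\times_{PGL_2}Q.$$
Define $V\subset\mathcal B=\mathcal B_0^3$, as a scheme, by
$$\operatorname{rank}\bigl(\Phi(g_1),\Phi(g_2),\Phi(g_3)\bigr)\le1.$$

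The open $Q$-orbit in $\mathcal B_0$ is $N\times\mathbb P^1$, and on it $[\Phi]$ is the projection to $\mathbb P^1$. The group $H$ contains $N^3$, and $PGL_2$ has an open orbit on $(\mathbb P^1)^3$. So $H$ is spherical. Moreover, $V$ meets $(N\times\mathbb P^1)^3$ in the single $H$-orbit $N^3\times\operatorname{diag}\mathbb P^1$.

The zero locus $C\subset\mathcal B_0$ of $\Phi$ is $B_0^-$-stable and misses the points $1,s_\alpha,s_\beta$. So it has codimension at least $2$. By equivariance, $[\Phi]:\mathcal B_0\setminus C\to\mathbb P^1$ is a locally trivial fibration with smooth irreducible fibre. Hence $V\cap(\mathcal B_0\setminus C)^3$ is smooth and irreducible of codimension $2$. The rest of $V$ has codimension at least $3$ in $\mathcal B$.

Every component of the determinantal scheme $V$ has codimension at most $2$. So $V$ is irreducible of the expected codimension. It is therefore Cohen–Macaulay, and it is reduced because it is generically reduced. Thus $V$ is an $H$-orbit closure.

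Let $\omega_i$ denote $\omega$ on the $i$-th factor. The Porteous formula gives
$$[V]=\omega_1\omega_2+\omega_1\omega_3+\omega_2\omega_3.$$
This is a sum of three distinct Schubert classes, so $V$ is multiplicity-free. By (2), every chain of raisings from $V$ to $\mathcal B$ has degree one, which is multiplicity-freeness in the sense of [B2].

### Local equations

The elements $n(x,y)=u_\beta(y)\dot s_\beta\,u_\alpha(x)\dot s_\alpha$ parametrize the Schubert cell of $s_\beta s_\alpha$. Since $\operatorname{Lie}Q+\operatorname{Lie}B_0=\operatorname{Lie}G_0$, the map
$$Q\times\mathbb A^2\to\mathcal B_0,\qquad(\gamma,x,y)\mapsto \gamma\,n(x,y)B_0,$$
is smooth.

We have $u_\alpha(x)\dot s_\alpha v=\pm xv+v'$, where $v'\neq0$ has weight $\omega-\alpha$. The $SL_2$ attached to $\beta$ fixes $v$. For this $SL_2$, the vector $v'$ is a highest weight vector of weight $\langle\omega-\alpha,\beta^\vee\rangle=3$. So the coefficient of $v'$ in $u_\beta(y)\dot s_\beta v'$ is $\pm y^3$. After adjusting signs, in every characteristic,
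$$\Phi(\gamma\,n(x,y))=\gamma\cdot(x,y^3)^{\mathsf T}.$$

For $(\gamma_1,\gamma_2,\gamma_3)\in Q^3$, let $\ell_i(a,b)$ be the second coordinate of $\gamma_i^{-1}(a,b)^{\mathsf T}$. Let $A$ be the coordinate ring of the nonempty affine open subset of $Q^3$ where the linear forms $\ell_1,\ell_2$ are independent. The ring of $2\times3$ matrices of rank at most one over $A$ is the Segre ring
$$R_0=A[u_ia,\,u_ib:\ i=1,2,3]\subset A[u_1,u_2,u_3,a,b].$$
We grade it so that the six generators have degree $1$.

Pulling $V$ back along three copies of the smooth map above gives a smooth morphism $\operatorname{Spec}R\to V$, where
$$R=R_0[y_1,y_2,y_3]/(y_i^3-u_i\ell_i:\ i=1,2,3).$$
The ring $R$ is free over $R_0$, with basis the monomials $y_1^{j_1}y_2^{j_2}y_3^{j_3}$ for $0\le j_i\le2$.

### An ideal that is not tightly closed

The following calculation adapts the classical tight closure computation on the Fermat cubic. Put
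$$f=u_1\ell_1,\qquad g=u_1\ell_2,\qquad I=(f^2,g^2)R,\qquad h=(y_1y_2y_3)^2fg.$$
The element $fg$ is not an $A$-linear combination of $f^2$ and $g^2$. By the grading and by freeness, $h\notin I$.

Let $\operatorname{char}k=p$, and let $q$ be any power of $p$. We claim that
$$z\,f^qg^q\in I^{[q]}\quad\text{for every homogeneous }z\in R_0\text{ of degree at least }2q-1.\tag{3}$$
It suffices to treat $z=u^J\ell_1^i\ell_2^j$ with $|J|=i+j\ge2q-1$. By symmetry we may assume $i\ge q$. Then
$$z\,f^qg^q=\bigl(u^J\ell_1^{\,i-q}\ell_2^{\,j+q}\bigr)f^{2q},$$
and the factor in parentheses lies in $R_0$. This proves (3).

Write $2q=3d+r$ with $0\le r\le2$. Then
$$h^q=(y_1y_2y_3)^r\,(u_1\ell_1\,u_2\ell_2\,u_3\ell_3)^d\,f^qg^q.$$
The middle factor has degree $3d\ge2q-2$. By (3), $f\,h^q\in I^{[q]}$ for every $q$. Since $f$ is a nonzerodivisor, $h$ lies in the tight closure of $I$. So $R$ is not strongly F-regular.

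If $p\not\equiv1\pmod3$, take $q=p$. Then $r\le1$, and (3) gives $h^p\in I^{[p]}$. So $R$ is not F-pure.

Strong F-regularity and F-purity ascend along smooth morphisms and descend along smooth surjections. So $V$ fails them in the same cases as $R$. The variety $\{g\in G:g^{-1}B\in V\}$ is smooth and surjective over both $V$ and $X(V)\cap G/H$. Hence $X(V)$ fails them as well, for every embedding $X$.

In characteristic $0$, these smooth morphisms spread out over a finitely generated subring of $k$. If $X(V)$ were of globally F-regular type, some reduction of $R$ to positive characteristic would be strongly F-regular. But $R$ is defined over $\mathbb Z$ by the equations above, and none of its reductions is strongly F-regular. ∎

## References

[AS] D. Anderson, A. Stapledon, *Schubert varieties are log Fano over the integers*, Proc. Amer. Math. Soc. 142 (2014).

[B1] M. Brion, *Curves and divisors in spherical varieties*, in Algebraic Groups and Lie Groups, Cambridge Univ. Press, 1997.

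[B2] M. Brion, *On orbit closures of spherical subgroups in flag varieties*, Comment. Math. Helv. 76 (2001).

[B3] M. Brion, *Multiplicity-free subvarieties of flag varieties*, Contemp. Math. 331 (2003).

[BGLM] L. Braun, D. Greb, K. Langlois, J. Moraga, *Reductive quotients of klt singularities*, Invent. Math. 237 (2024).

[BK] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.

[BS] H. Bao, J. Song, *Double Bruhat cells in symmetric spaces*, arXiv:2610.16362.

[BT] M. Brion, J. F. Thomsen, *F-regularity of large Schubert varieties*, Amer. J. Math. 128 (2006).

[FG] O. Fujino, Y. Gongyo, *On canonical bundle formulas and subadjunctions*, Michigan Math. J. 61 (2012).

[Fu] O. Fujino, *Fundamental theorems for the log minimal model program*, Publ. RIMS 47 (2011).

[Gr] F. Grosshans, *Algebraic Homogeneous Spaces and Invariant Theory*, Lecture Notes in Math. 1673, Springer, 1997.

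[HT1] X. He, J. F. Thomsen, *Geometry of B×B-orbit closures in equivariant embeddings*, Adv. Math. 216 (2007).

[HT2] X. He, J. F. Thomsen, *On Frobenius splitting of orbit closures of spherical subgroups in flag varieties*, Transform. Groups 17 (2012).

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[Ka] M. Kawakita, *Inversion of adjunction on log canonicity*, Invent. Math. 167 (2007).

[La] M. Larson, *F-rationality of multiplicity-free subvarieties*, arXiv:2608.16999.

[LRT] N. Lauritzen, U. Raben-Pedersen, J. F. Thomsen, *Global F-regularity of Schubert varieties with applications to D-modules*, J. Amer. Math. Soc. 19 (2006).

[Re] N. Ressayre, *Spherical homogeneous spaces of minimal rank*, Adv. Math. 224 (2010). Numbering as in arXiv:0909.0653.

[S1] K. Schwede, *F-adjunction*, Algebra Number Theory 3 (2009).

[S2] K. Schwede, *Centers of F-purity*, Math. Z. 265 (2010).

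[Sm] K. E. Smith, *Globally F-regular varieties: applications to vanishing theorems for quotients of Fano varieties*, Michigan Math. J. 48 (2000).

[SS] K. Schwede, K. E. Smith, *Globally F-regular and log Fano varieties*, Adv. Math. 224 (2010).

[SV] Y. Sakellaridis, A. Venkatesh, *Periods and Harmonic Analysis on Spherical Varieties*, Astérisque 396 (2017).

[T] D. Timashev, *Homogeneous Spaces and Equivariant Embeddings*, Springer, 2011.

[Ta] S. Takagi, *An interpretation of multiplier ideals via tight closure*, J. Algebraic Geom. 13 (2004).
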